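\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Nash}{\mathcal{N}}
\newcommand{\assign}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Coordination Ratio of Utilitarian Resource Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider selfish tasks with weights in $[1,w]$ that choose among resources of different delays, the social cost being the sum of the costs of the tasks. Berenbrink, Goldberg, Goldberg and Martin proved that the worst coordination ratio $\rho(w)$ of this game is at most $4w$, and gave examples with ratio $\sqrt w/5$. We show that, for every $w\ge1$,
\[
\frac{(1+\sqrt w)^2}{4\sqrt w}\le\rho(w)<\frac{(1+\sqrt w)^2}{4\sqrt w}+1,
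\]
and that the additive $1$ can be replaced by $1/(4\sqrt w)$ when $w\ge225$. For all sufficiently large $w$ we determine $\rho(w)$ exactly. The exact value has the expansion
\[
\rho(w)=\frac{\sqrt w}4+\frac12+\frac{13-\|2\sqrt w\|^2}{32\sqrt w}+O(1/w),
\]
where $\|\cdot\|$ denotes distance to the nearest integer.
\end{abstract}

\section{Introduction}

In the resource allocation game of Koutsoupias and Papadimitriou~\cite{kp}, each of a number of weighted tasks picks a resource and waits until that resource has finished all of its work. Berenbrink, Goldberg, Goldberg and Martin~\cite{bggm} studied the game under the utilitarian, or $L_1$, social cost, which adds up the waiting times of the tasks. They found that the loss caused by selfish behavior is governed by the spread of the task weights. If the weights lie in $[1,w]$, then every Nash assignment is within a factor $4w$ of optimal, and for $w=n^2$ there are instances in which the factor is at least $\sqrt w/5$.

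We close the gap between these bounds. The worst ratio grows like $\sqrt w/4$. We locate it to within an additive $1$ for every $w$, and find its exact value once $w$ is large. For example, at $w=10^4$ the bounds of~\cite{bggm} place the ratio between $20$ and $40000$, and ours place it between $25.5025$ and $25.505$.

\subsection{The model}

We use the notation of~\cite{bggm}. An instance consists of a set $R$ of resources with delays $d_\ell>0$ and a set $T$ of tasks with real weights $w_i\in[1,w]$. (The parameter $w$ is called $w_{\max}$ in~\cite{bggm}.) The \emph{speed} of resource $\ell$ is $1/d_\ell$. An \emph{assignment} $A$ places each task $i$ on a resource $A_i$, and $\assign$ is the set of assignments. The load of a resource and the social cost are
\[
L(\ell,A)=d_\ell\sum_{i:A_i=\ell}w_i,\qquad C(A)=\sum_{i\in T}L(A_i,A).
\]
An assignment is \emph{Nash} if no task can reduce the load that it experiences by moving alone. The set $\Nash$ of Nash assignments is never empty~\cite{fkkms}. We study the worst \emph{coordination ratio}
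\[
\rho(w)=\sup\frac{\max_{N\in\Nash}C(N)}{\min_{A\in\assign}C(A)},
\]
where the supremum is over all instances with weights in $[1,w]$. Throughout the paper,
\[
r=\sqrt w,\qquad t=r+\frac1r,\qquad K(\tau)=\frac{(1+\tau)^2}{4\tau}=\frac\tau4+\frac12+\frac1{4\tau}.
\]
Note that $K$ is increasing on $[1,\infty)$.

\subsection{Results}

\subsubsection*{Section~\ref{sec:range}: Coordination Ratio in Terms of Task Weight Range}
Theorem~\ref{thm:upper} shows that
\[
\rho(w)<K(r)+1\quad\text{for all }w\ge1,\qquad
\rho(w)<K(r)+\frac1{4r}\quad\text{for }w\ge225 .
\]

\subsubsection*{Section~\ref{sec:identical}: Resources with Identical Delays}
\begin{enumerate}\itemsep0ex
\item (Lemma~\ref{lem:lower}) $\rho(w)\ge K(r)$ for all $w\ge1$, and two identical resources suffice for this.
\item (Lemma~\ref{lem:best}) For $w>4$ there is an instance with two identical resources in which even the cheapest Nash assignment costs at least $K(r)-1/(2r)$ times the optimum.
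\end{enumerate}

\subsubsection*{Section~\ref{sec:exact}: The Exact Ratio for a Wide Weight Range}
For integers $0\le j<k$ and real $\xi\in[0,1]$, put
\begin{equation}\label{eq:F}
F_w(j,k,\xi)=\frac{\displaystyle k+\frac w{w+1}+\frac{\xi w}{w+j+1}}
{\displaystyle\frac{k^2}{w+1}+\frac{4\xi w}{w+j+1}+\frac{(1-\xi)^2w}{k-j\xi}} .
\end{equation}
Theorem~\ref{thm:exact} shows that there is an absolute constant $w_0$ such that, for $w\ge w_0$,
\[
\rho(w)=\max_{j,k,\xi}F_w(j,k,\xi)=\frac r4+\frac12+\frac{13-\|2r\|^2}{32r}+O(1/w).
\]
The first equality is exact. The coefficient of $1/r$ oscillates between $51/128$ and $52/128$, because tasks are indivisible. We do not compute $w_0$. Some threshold is necessary, as the remark at the end of Section~\ref{sec:exact} shows.

\subsection{Alternative models and related work}

The closest work is~\cite{bggm}. The upper bound $4w$ is Theorem~2.5 there and the lower bound is Lemma~3.2. Our Section~\ref{sec:identical} uses the construction of that lemma with a different proportion of small to large tasks.

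Two later papers study the same game and social cost in terms of other parameters. Hoefer and Souza~\cite{hs} obtain bounds whose order is the largest weight divided by the average weight. Chen and G\"urel~\cite{cg} treat identical resources, with bounds in terms of the average weight divided by the smallest. Either parameter can be close to $w$, so these results do not improve the linear dependence on $w$. We know of no earlier $o(w)$ upper bound for arbitrary sets of resources.

Other papers change the model or the cost. L\"ucking, Mavronicolas, Monien and Rode~\cite{lmmr} weight the cost of each task by its size. Their measure agrees with ours for identical tasks, and their result for that case gives $\rho(1)=4/3$. Li and Ma~\cite{lm} study a more general game in which each task has its own menu of resources and its own additive costs. They bound its coordination ratio by a constant times a power of $w$, where the constant and the exponent depend on a cap on the number of resources. Our bounds do not depend on that number.

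Our upper bounds come from dual solutions of a configuration linear program. Linear programming duality is an established tool for coordination ratios; see Nadav and Roughgarden~\cite{nr}, Bil\`o~\cite{bilo} and, for configuration programs, Nguyen~\cite{nguyen}. The function $K$ is the constant in Kantorovich's inequality~\cite{kant}, and Observation~\ref{obs:window} is the usual proof of that inequality in our notation. We prove the facts that we need from these sources.

\section{Coordination Ratio in Terms of Task Weight Range}\label{sec:range}

Fix an instance and a Nash assignment $N$. Let $W_\ell$ be the total weight that $N$ places on resource $\ell$, and write
\[
L_\ell=d_\ell W_\ell,\qquad y_i=L_{N_i},\qquad u_i=y_i/\sqrt{w_i},\qquad \beta=\max_i u_i .
\]
The Nash condition gives
\begin{equation}\label{eq:nash}
y_i\le L_\ell+d_\ell w_i\qquad\text{for all }i\in T,\ \ell\in R .
\end{equation}
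Multiplying all delays by one constant changes neither $\Nash$ nor any ratio of costs.

We first note that the numbers $u_i$ cannot be far apart. Let $\psi(x)=\sqrt x+1/\sqrt x$. Then $\psi(x)=\psi(1/x)$, the function $\psi$ increases on $[1,\infty)$, and $\psi(w)=t$.

\begin{observation}\label{obs:pair}
Any two tasks $i,i'$ satisfy $u_{i'}\le\psi(w_{i'}/w_i)\,u_i$. In particular, $u_i\ge\beta/t$ for all $i$.
\end{observation}

\begin{proof}
The resource used by $i$ has delay at most $y_i/w_i$, so \eqref{eq:nash} gives $y_{i'}\le y_i(1+w_{i'}/w_i)$. Divide by $\sqrt{w_{i'}}$.
\end{proof}

To compare $N$ with other assignments we put prices on the tasks.

\begin{definition}
Given $q>0$ and a \emph{price} $\pi_i$ for each task, the \emph{income} and the \emph{rent} of resource $\ell$ are
\[
I_\ell=\sum_{i:N_i=\ell}(\pi_i-qy_i),\qquad
V_\ell=\max\{k\pi_i-k^2d_\ell w_i:\ i\in T,\ k=0,1,2,\dots\}.
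\]
\end{definition}

\begin{lemma}\label{lem:dual}
If $I_\ell\ge V_\ell$ for every resource $\ell$, then $qC(N)\le C(A)$ for every assignment $A$.
\end{lemma}

\begin{proof}
Suppose that $A$ places a set $S$ of $k\ge1$ tasks on $\ell$. Their total price minus their total cost is
\[
\sum_{i\in S}\pi_i-kd_\ell\sum_{i\in S}w_i=\frac1k\sum_{i\in S}(k\pi_i-k^2d_\ell w_i)\le V_\ell .
\]
If $S$ is empty, the difference is $0\le V_\ell$. Summing over $\ell$ gives
$\sum_i\pi_i-C(A)\le\sum_\ell V_\ell\le\sum_\ell I_\ell=\sum_i\pi_i-qC(N)$.
\end{proof}

We use three simple facts about these quantities, valid for any $b>0$.
\begin{enumerate}\itemsep0ex
\item[(i)] If $\pi_i\le d_\ell w_i$ for all $i$, then $V_\ell=0$.
\item[(ii)] If $\pi_i\le b\sqrt{w_i}$, then $k\pi_i-k^2d_\ell w_i\le b^2/(4d_\ell)$ for all $k\ge0$.
\item[(iii)] If $\ell$ is used by $N$ and each of its tasks has $\pi_i-qy_i\ge b^2w_i/(4y_i)$, then $I_\ell\ge b^2W_\ell/(4L_\ell)=b^2/(4d_\ell)$.
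\end{enumerate}

\begin{observation}\label{obs:window}
Let $\tau\ge1$, $q=1/K(\tau)$ and $b>0$. If
\[
\frac{b(1+\tau)}{4\tau}\le u_i\le\frac{b(1+\tau)}4,
\]
then $b\sqrt{w_i}-qy_i\ge b^2w_i/(4y_i)$.
\end{observation}

\begin{proof}
The conclusion is equivalent to $qu_i^2-bu_i+b^2/4\le0$. The roots of this quadratic are the two given bounds on $u_i$.
\end{proof}

These facts suggest prices proportional to $\sqrt{w_i}$. The obstacle is that a resource left empty by $N$ has no income, so its rent must be zero. When necessary, we lower the prices of the smallest tasks to achieve this.

\begin{lemma}\label{lem:main}
Let $\tau\ge4\sqrt{1+r}-1$. Suppose that $u_i\ge\beta/\tau$ for every task with $w_i\ge2$. Then $C(N)\le K(\tau)\min_{A\in\assign}C(A)$.
\end{lemma}

\begin{proof}
Note that $\tau>4$. Let $z$ be the weight of a task with $u_i=\beta$, and scale the delays so that this task has cost $z$. Then $\beta=\sqrt z\le r$. Put
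\[
q=\frac1{K(\tau)},\qquad \theta=\frac{16}{(1+\tau)^2}\le\frac1{1+r},\qquad
c=\frac{4\beta}{1+\tau}=\sqrt{\theta z},\qquad \delta=\max_i\frac{y_i}{w_i}\ge1 .
\]
For $b=c$, the interval in Observation~\ref{obs:window} is $[\beta/\tau,\beta]$.

Apply \eqref{eq:nash} to the task of weight $z$ and to a task attaining $\delta$, whose weight is at least $1$. For every $\ell$ we get
\begin{equation}\label{eq:two}
L_\ell\ge z(1-d_\ell),\qquad d_\ell\ge\frac{\delta}{W_\ell+1}.
\end{equation}
Thus every empty resource has $d_\ell\ge\delta$. Also, every task has $y_i\ge\delta w_i/(w_i+1)$, and so
\begin{equation}\label{eq:tiny}
u_i\ge\frac{\sqrt2}{3}\,\delta\ge\frac{\delta(1+\tau)}{4\tau}\qquad\text{whenever }w_i<2 .
\end{equation}
We verify the hypothesis of Lemma~\ref{lem:dual} in two cases.

\medskip\noindent{\bf Case 1:\quad}$\delta\ge c$.\newline
Set $\pi_i=c\sqrt{w_i}$. Empty resources have zero rent by (i). By assumption and by \eqref{eq:tiny}, all the $u_i$ lie in $[\beta/\tau,\beta]$. So for every used resource, Observation~\ref{obs:window}, (ii) and (iii) give $I_\ell\ge c^2/(4d_\ell)\ge V_\ell$.

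\medskip\noindent{\bf Case 2:\quad}$\delta<c$.\newline
Now $c>1$, so $z=c^2/\theta>2$. Call task $i$ \emph{large} if $w_i\ge c^2$ and \emph{small} otherwise. Set
\[
\pi_i=c\sqrt{w_i}\quad(i\text{ large}),\qquad \pi_i=\max\{\delta\sqrt{w_i},\,w_i\}\quad(i\text{ small}).
\]
All tasks have $\pi_i\le c\sqrt{w_i}$ and $\pi_i\le\delta w_i$. In particular, empty resources have zero rent. We claim that
\begin{align}
\pi_i-qy_i&\ge \frac{c^2w_i}{4y_i}&&\text{for large }i,\label{eq:large}\\
\pi_i-qy_i&\ge\max\Bigl\{\frac{\delta^2w_i}{4y_i},\ \frac{c^2w_i}z\Bigr\}&&\text{for small }i.\label{eq:small}
\end{align}

For \eqref{eq:large} it suffices to show that $u_i\ge\beta/\tau$. This is assumed if $w_i\ge2$. If $c^2\le w_i<2$, then $1<z/w_i\le1/\theta$. Observation~\ref{obs:pair} then gives $\beta/u_i\le\psi(1/\theta)=(1+\tau)/4+4/(1+\tau)\le\tau$.

Now let $i$ be small. Since $c\le4r/(1+\tau)\le(1+\tau)/4$, we have $u_i\le\delta\sqrt{w_i}<\delta c\le\delta(1+\tau)/4$. We also have $u_i\ge\delta(1+\tau)/(4\tau)$, by \eqref{eq:tiny} if $w_i<2$ and by the assumption and $\delta<c$ otherwise. Observation~\ref{obs:window} with $b=\delta$ gives the first bound in \eqref{eq:small}. For the second, note that $qc\le\theta r\le1-\theta$. Hence $\pi_i-qy_i\ge(1-q\delta)w_i\ge\theta w_i=c^2w_i/z$.

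Consider a used resource, and drop the subscript $\ell$. Suppose that $d\le1/2$. Then $L\ge z/2$ by \eqref{eq:two}, so \eqref{eq:small} shows that its small tasks also satisfy the inequality in \eqref{eq:large}. By (ii) and (iii), $I\ge c^2/(4d)\ge V$.

Suppose instead that $d>1/2$. Each task is priced at $\delta\sqrt{w_i}$ or at $\min\{w_i,c\sqrt{w_i}\}$. In the maximum defining $V$, a task of the first kind gives at most $\delta^2/(4d)$. A task of the second kind gives a positive value only if $k=1$ and $d<1$. In that event the function $\min\{x,c\sqrt x\}-dx$ is largest at $x=c^2$. Therefore
\[
V\le\max\{\delta^2/(4d),\ c^2(1-d)\}.
\]
By \eqref{eq:large}, \eqref{eq:small} and (iii), $I\ge\delta^2/(4d)$. It remains to show that $I\ge c^2(1-d)$ when $d<1$. A large task on the resource contributes at least $c^2w_i/(4dW)\ge c^2(1-d)w_i/W$ to $I$. By \eqref{eq:two} we have $1-d\le dW/z\le W/z$, so a small task contributes at least $c^2w_i/z\ge c^2(1-d)w_i/W$. Summing over the tasks on the resource gives $I\ge c^2(1-d)$.
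\end{proof}

\begin{theorem}\label{thm:upper}
For every $w\ge1$,
\[
\rho(w)\le K\bigl(\max\{t,\ 4\sqrt{1+r}-1\}\bigr)<K(r)+1 .
\]
If $w\ge225$, then $\rho(w)\le K(t)<K(r)+1/(4r)$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:pair}, Lemma~\ref{lem:main} applies with $\tau=\max\{t,4\sqrt{1+r}-1\}$. Since $(r+5)^2-16(1+r)=(r-3)^2\ge0$, we have $\tau\le r+4$, and $K(r+4)<K(r)+1$. If $r\ge15$, then $4\sqrt{1+r}-1\le r$, so $\tau=t$. Finally, $K(t)=K(r)+1/(4t)$.
\end{proof}

\section{Resources with Identical Delays}\label{sec:identical}

In this section we show that Theorem~\ref{thm:upper} is nearly tight even for two resources of unit delay.

\begin{lemma}\label{lem:lower}
For every $w\ge1$, the supremum of the coordination ratio over instances with two identical resources is at least $K(r)$.
\end{lemma}

\begin{proof}
Take $2a$ tasks of weight $1$ and $2b$ tasks of weight $w$. Dividing each kind equally between the resources gives a Nash assignment of cost $2(a+b)(a+bw)$. Giving each kind its own resource costs $4a^2+4b^2w$. The ratio of these costs is
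\begin{equation}\label{eq:ab}
\frac12+\frac{ab(w+1)}{2(a^2+b^2w)},
\end{equation}
which tends to $1/2+(w+1)/(4r)=K(r)$ as $a/b\to r$.
\end{proof}

Choosing the best Nash assignment in place of the worst gains very little.

\begin{lemma}\label{lem:best}
For every $w>4$ there is an instance with two identical resources for which
\[
\min_{N\in\Nash}C(N)\ge\Bigl(K(r)-\frac1{2r}\Bigr)\min_{A\in\assign}C(A).
\]
\end{lemma}

\begin{proof}
Use the instance above with $b=1$ and $a=\lfloor r\rfloor$. Since $2a<w$, every Nash assignment separates the two tasks of weight $w$. If the resources receive $a_1$ and $a_2$ unit tasks, the cost is $\sum_{\ell}(1+a_\ell)(w+a_\ell)$. By convexity this is at least $2(1+a)(w+a)$. So the ratio is at least \eqref{eq:ab}, which equals
\[
K(r)-\frac{w+1}{4r}\cdot\frac{(r-a)^2}{a^2+w}\ge K(r)-\frac1{2r}.\qedhere
\]
\end{proof}

\section{The Exact Ratio for a Wide Weight Range}\label{sec:exact}

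Section~\ref{sec:family} describes the worst instances. Section~\ref{sec:prices} finds prices for the weights $1$ and $w$ that match these instances. Section~\ref{sec:match} extends the prices to all weights and deduces the upper bound.

\subsection{A Family of Instances}\label{sec:family}

\begin{lemma}\label{lem:family}
For all $w\ge1$, all integers $0\le j<k$ and all $\xi\in[0,1]$, we have $\rho(w)\ge F_w(j,k,\xi)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\xi=b/a$ for integers $a\ge1$ and $0\le b\le a$. The following table defines an instance and two assignments. Here ``light'' means weight $1$ and ``heavy'' means weight $w$.
\[
\begin{tabular}{|c|c|c|c|}\hline
Resources & Speed & Tasks per resource in $N$ & Tasks per resource in $A$\\ \hline\hline
$a$ & $w+1$ & $1$ heavy & $k$ light\\ \hline
$b$ & $w+j+1$ & $1$ heavy, $j$ light & $2$ heavy\\ \hline
$1$ & $ka-jb$ & $ka-jb$ light & $a-b$ heavy\\ \hline
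\end{tabular}
\]
Both assignments place $ka$ light tasks and $a+b$ heavy tasks. In $N$ every load is at most $1$, and adding a task to any resource brings its load to at least $1$. So $N$ is Nash. Adding up the costs gives
\[
C(N)=ka+\frac{aw}{w+1}+\frac{bw}{w+j+1},\qquad
C(A)=\frac{ak^2}{w+1}+\frac{4bw}{w+j+1}+\frac{(a-b)^2w}{ka-jb},
\]
and $C(N)/C(A)=F_w(j,k,\xi)$.
\end{proof}

\subsection{Prices for the Extreme Weights}\label{sec:prices}

From now on, through Theorem~\ref{thm:exact}, $w$ is sufficiently large and $\eps=1/r$. All constants implied by $O(\cdot)$ are absolute. In the next lemma, $p$ and $P$ are the prices of the weights $1$ and $w$, and $B$ is the rent per unit of speed of a very fast resource.

\begin{lemma}\label{lem:prices}
There are numbers $P$ and $q$ such that, with $B=P^2/(4w)$ and $p=q+B$,
\begin{align}
P-jB&\le\frac{(4-q)w}{w+j+1}&&\text{for all integers }j\ge0,\label{eq:J}\\
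kp-\frac{k^2}{w+1}&\le P-\frac{qw}{w+1}&&\text{for all integers }k\ge0.\label{eq:Kk}
\end{align}
They satisfy
\begin{equation}\label{eq:est}
\begin{gathered}
p,\,q=4\eps+O(\eps^2),\qquad P=4-4\eps+O(\eps^2),\qquad B=4\eps^2+O(\eps^3),\\
P-q-Bw=\eps^2+O(\eps^3),\qquad B-p^2/4\ge\tfrac{11}4\eps^4-O(\eps^5).
\end{gathered}
\end{equation}
Moreover, for some integers $0\le j<k$ and some $\xi\in[0,1]$,
\begin{equation}\label{eq:value}
\frac1q=F_w(j,k,\xi)=\frac r4+\frac12+\frac{13-\|2r\|^2}{32r}+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\in[\eps/2,2\eps]$, put $P=4(1-\mu)w/(w+1)$. Then $B=4(1-\mu)^2/t^2$. Define
\[
q=4-\max_{j=0,1,2,\dots}\frac{(P-jB)(w+j+1)}w ,
\]
so that \eqref{eq:J} holds, with equality for some $j$. The quadratic in $j$ has leading coefficient $-B/w=O(\eps^4)$. Its maximum over the reals is $(2-\mu)^2$, attained at $w\mu/2+O(1)$. Hence
\begin{equation}\label{eq:q}
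q=4\mu-\mu^2+O(\eps^4).
\end{equation}

The maximum over $k$ of the left side of \eqref{eq:Kk} is $(w+1)p^2/4-\Delta^2/(w+1)$, where $\Delta=\|(w+1)p/2\|\le1/2$. Multiplying by $(w+1)/w$, we see that \eqref{eq:Kk} holds, with equality for some $k$, if
\begin{equation}\label{eq:root}
4(1-\mu)-q-t^2p^2/4+\Delta^2\eps^2=0 .
\end{equation}
The left side is a continuous function of $\mu$, and it equals $4-4\mu^2/\eps^2+O(\eps)$. So it changes sign on $[\eps/2,2\eps]$. Fix a root $\mu$. Then $\mu=\eps+O(\eps^2)$, and the first line of \eqref{eq:est} follows.

Since $P/4=1-\mu-\eps^2+O(\eps^3)$, we have $P-Bw=P(1-P/4)=4\mu+O(\eps^3)$. With \eqref{eq:q} this gives $P-q-Bw=\eps^2+O(\eps^3)$. Substituting \eqref{eq:q} into \eqref{eq:root} gives
\[
(tp/4)^2=(1-\mu)^2-\tfrac14(3-\Delta^2)\eps^2+O(\eps^3).
\]
Therefore $B-p^2/4=(3-\Delta^2)\eps^4+O(\eps^5)$, which completes \eqref{eq:est}. Taking square roots,
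\begin{equation}\label{eq:p}
p/4=(1-\mu)/t-\tfrac18(3-\Delta^2)\eps^3+O(\eps^4).
\end{equation}
On the other hand, $p/4=(q+B)/4=\mu+\frac34\eps^2+O(\eps^3)$. As $1/t=\eps-\eps^3+O(\eps^5)$, comparison with \eqref{eq:p} gives $\mu=\eps-\frac74\eps^2+O(\eps^3)$. It follows that
\[
\frac q4=\frac p4-\frac{(1-\mu)^2}{t^2}=\eps-2\eps^2+\frac{19+\Delta^2}8\eps^3+O(\eps^4).
\]
By \eqref{eq:p}, $(w+1)p/2=2r-2+O(\eps)$, so $\Delta=\|2r\|+O(\eps)$. Taking reciprocals gives the expansion of $1/q$ in \eqref{eq:value}.

Finally, let $j=r/2+O(1)$ and $k=2r+O(1)$ give equality in \eqref{eq:J} and \eqref{eq:Kk}. Since $j<k<2w/P$, there is a $\xi\in(0,1)$ with $1-\xi=(k-j\xi)P/(2w)$. The three terms in the denominator of \eqref{eq:F} are then
\[
kp-P+\frac{qw}{w+1},\qquad \xi\Bigl(P-jB+\frac{qw}{w+j+1}\Bigr),\qquad (1-\xi)P-(k-j\xi)B .
\]
As $p-B=q$, their sum is $q$ times the numerator of \eqref{eq:F}.
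\end{proof}

\subsection{The Matching Upper Bound}\label{sec:match}

We now divide the weights into three classes and price them as follows:
\[
\pi(x)=\begin{cases}
p\,(x+2)/3 & \text{if }1\le x\le2\quad(\emph{light}),\\
\frac{\sqrt8}3\,p\sqrt x & \text{if }2<x<w/2\quad(\emph{medium}),\\
P\,(1+2x/w)/3 & \text{if }w/2\le x\le w\quad(\emph{heavy}).
\end{cases}
\]
Thus $\pi(1)=p$ and $\pi(w)=P$. Let $h(x)=(1+\sqrt x)/2$. We will scale the delays so that a task of weight $x$ has cost at most $h(x)$. For light $x$ we have $h(x)\le1+(x-1)/4$, and for $x\ge2$ we have $h(x)\le0.86\sqrt x$. From these bounds and \eqref{eq:est},
\begin{equation}\label{eq:sandwich}
qh(x)\le\pi(x)\le px\qquad\text{for }1\le x\le w .
\end{equation}
(For heavy $x$, the left side is at most $2+O(\eps)$ and $\pi(x)\ge8/3-O(\eps)$.)

The next lemma says that the income of a sufficiently loaded resource covers its rent.

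\begin{lemma}\label{lem:resource}
Consider a resource of speed $s$ carrying $n\ge1$ tasks with weights $x_1,\dots,x_n\in[1,w]$, total weight $W$ and load $L=W/s$. Suppose that $s\le W+1$ and that $L\le h(x_i)$ for all $i$. Then, for all integers $k\ge0$ and all $x\in[1,w]$,
\[
\sum_{i=1}^n\bigl(\pi(x_i)-qL\bigr)\ge k\pi(x)-k^2x/s .
\]
\end{lemma}

\begin{proof}
We first bound the right side. It is at most $s\pi(x)^2/(4x)$. Since $p^2/4<B$, this is at most $Bs$ for $x\in\{1,w\}$ and at most $\frac89Bs$ for $2\le x\le w/2$. The right side is linear in $x$ on $[1,2]$ and on $[w/2,w]$. Hence it never exceeds $Bs$, and if its maximum over $k$ and $x$ exceeds $\frac89Bs$, then that maximum is attained with $x\in\{1,w\}$.

Next we bound the left side. Define the \emph{surplus} of a task of weight $x$ to be
\[
e(x,L)=\pi(x)-qL-Bx/L .
\]
The left side equals $Bs+\sum_ie(x_i,L)$. The surplus is concave in $L$, and every task on the resource satisfies $x_i/(x_i+1)\le L\le h(x_i)$. We estimate the surplus on this range, using \eqref{eq:est}.

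\emph{Light tasks.} Write $x=1+\eta$. Then $e=(1-L)(q-B/L)+\eta\,(p/3-B/L)$. If $L\ge1$, then $L-1\le\eta/4$, so $e\ge\eta\,(p/3-B-q/4)\ge0$. If $L\le1$, then
\begin{equation}\label{eq:elight}
e\ge3\eps(1-L)+\eps\eta .
\end{equation}

\emph{Medium tasks.} Write $u=L/\sqrt x$, so that $1.4\eps\le u\le0.86$. Then $e/\sqrt x=\frac{\sqrt8}3p-qu-B/u$. This is concave in $u$ and exceeds $\eps/4$ at both ends of the interval. So $e\ge\eps/4$.

\emph{Heavy tasks.} Write $x=(1-\eta)w$. Then
\[
e=(P-q-Bw)+(1-L)(q-Bw/L)+\eta\,(Bw/L-2P/3).
\]
If $L\le1$, then $1-L\le2\eps^2$, and so
\begin{equation}\label{eq:eheavy}
e=\eps^2-4(1-L)+\bigl(\tfrac43+O(\eps)\bigr)\eta+O(\eps^3).
\end{equation}
In particular, $e>0$ at $L=1$. At $L=h(w)$ we have $e\ge\frac83-2-O(\eps)>0$. By concavity, $e>0$ for $1\le L\le h(w)$.

\medskip
Suppose now that the lemma fails. We show that the resource must be close to one of a few standard types. The total surplus is negative, so some heavy task has negative surplus. By the estimates above, $1-L\ge\eps^2/5$. Let there be $H\ge1$ heavy tasks, $j$ light tasks and $M$ medium tasks. Then $1-L\le1/(W+1)\le2\eps^2/H$. Adding the surplus estimates gives
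\[
0>\tfrac12H\eps^2-8\eps^2+\sum_{\rm heavy}\eta_i+\eps\sum_{\rm light}\eta_i+\tfrac35j\eps^3+\tfrac14M\eps .
\]
Therefore
\[
M=0,\qquad H\le15,\qquad j=O(r),\qquad W=Hw+j+O(1),\qquad W<s\le W+1 .
\]
For such $s$ we have $\max_k(kp-k^2/s)\ge sp^2/4-1/(4s)>\frac89Bs$. So the inequality fails with $x\in\{1,w\}$ and with $k$ an integer nearest to $s\pi(x)/(2x)$. If $x=w$, then $k=2H$. If $x=1$, then $k=2Hr+O(1)$. In both cases $k^2x=(4+O(\eps))H^2w$. Fix these $k$ and $x$, so that
\[
\Phi=\sum_i\pi(x_i)-\frac{qnW}s-k\pi(x)+\frac{k^2x}s<0 .
\]

We now modify the resource while keeping $\Phi$ negative. As a function of $s$, $\Phi$ is monotone. At $s=W$ it is nonnegative, since all surpluses are nonnegative when $L=1$. So we may raise $s$ to $W+1$. With $s$ tied to $W+1$,
\[
\Phi=\sum_i\pi(x_i)-qn-k\pi(x)+\frac{qn+k^2x}{W+1},\qquad
\frac{\partial\Phi}{\partial x_i}=\pi'(x_i)-(4+O(\eps))\eps^2 ,
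\]
as long as $W=Hw+j+O(1)$. Here $\pi'=p/3$ on light weights and $\pi'=(\frac83+O(\eps))\eps^2$ on heavy weights. So lowering the light weights to $1$ and raising the heavy weights to $w$ does not increase $\Phi$.

We may thus assume that the resource carries $H$ tasks of weight $w$ and $j$ tasks of weight $1$, and that $s=Hw+j+1$. These modifications changed $s$ by $O(1)$. Put $J=j\eps=O(1)$. Now $1-L=1/s=\eps^2/H+O(\eps^3)$, and the formulas for the surplus give
\begin{equation}\label{eq:Phi}
\Phi=\Bigl(H-4+\frac{4J}H\Bigr)\eps^2+O(\eps^3)+\Bigl[Bs-k\pi(x)+\frac{k^2x}s\Bigr].
\end{equation}
We obtain the contradiction $\Phi\ge0$ in each of four cases.

\medskip\noindent{\bf Case 1:\quad}$x=w$ and $H=1$.\newline
Here $k=2$, and direct substitution gives $\Phi=-P+jB+(4-q)w/s$. This is nonnegative by \eqref{eq:J}.

\medskip\noindent{\bf Case 2:\quad}$x=w$ and $H\ge2$.\newline
We have $sP/(2w)=2H+2(J-H)\eps+O(\eps^2)$. So the bracket in \eqref{eq:Phi} is
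\[
\frac ws\Bigl(2H-\frac{sP}{2w}\Bigr)^2=\frac4H(J-H)^2\eps^2+O(\eps^3).
\]
Since $J+(J-H)^2\ge H-\frac14$, we get $\Phi\ge(H-1/H)\eps^2-O(\eps^3)>0$.

\medskip\noindent{\bf Case 3:\quad}$x=1$, and either $H\ge2$ or $J\ge1/4$.\newline
The bracket is at least $s(B-p^2/4)\ge\frac{11}4H\eps^2-O(\eps^3)$. Therefore
$\Phi\ge(\frac{15}4H-4+4J/H)\eps^2-O(\eps^3)>0$.

\medskip\noindent{\bf Case 4:\quad}$x=1$, $H=1$ and $J<1/4$.\newline
Direct substitution gives
\[
\Phi=\Bigl(P-\frac{qw}{w+1}-kp+\frac{k^2}{w+1}\Bigr)+j\cdot\frac{Bs(w+1)+qw-k^2}{s(w+1)} .
\]
The first term is nonnegative by \eqref{eq:Kk}. Since $k\le sp/2+\frac12+O(\eps)$ and $p^2/4<B$, we have $k^2\le Bs^2+2r+O(1)$. Also, $Bs(w+1)=Bs^2-Bsj=Bs^2-4j+O(1)$ and $qw=4r+O(1)$. So the numerator in the second term is at least $2r-4j-O(1)$, which is positive because $j<r/4$.
\end{proof}

\begin{theorem}\label{thm:exact}
There is an absolute constant $w_0$ such that, for every $w\ge w_0$,
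\[
\rho(w)=\max\{F_w(j,k,\xi):\ 0\le j<k\text{ integers},\ 0\le\xi\le1\}.
\]
Furthermore,
\[
\rho(w)=\frac{\sqrt w}4+\frac12+\frac{13-\|2\sqrt w\|^2}{32\sqrt w}+O(1/w).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:family} and \eqref{eq:value}, it suffices to prove that $\rho(w)\le1/q$. Let $N$ be a Nash assignment, with the notation of Section~\ref{sec:range}. Scale the delays so that $\max_iy_i/h(w_i)=1$, and let $v$ be the weight of a task attaining this maximum. Since $h(x)\le\sqrt x$, we have $\beta\le1$.

\medskip\noindent{\bf Case 1:\quad}$v>w/100$.\newline
We apply Observation~\ref{obs:pair} twice. If $2\le w_i\le w/2$, then comparison with a task attaining $\beta$ gives $u_i\ge\beta/\psi(w/2)\ge\beta/r$. If $w_i>w/2$, we compare with the task of weight $v$, whose $u$-value exceeds $1/2$. This gives $u_i\ge1/(2\psi(100))\ge\beta/r$. So Lemma~\ref{lem:main} applies with $\tau=r$, and $C(N)\le K(r)\min_AC(A)$. By \eqref{eq:value}, $K(r)<1/q$.

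\medskip\noindent{\bf Case 2:\quad}$v\le w/100$.\newline
We apply Lemma~\ref{lem:dual} with prices $\pi_i=\pi(w_i)$. If $d_\ell\ge p$, then \eqref{eq:sandwich} gives $I_\ell\ge0=V_\ell$. Suppose that $d_\ell<p$. Since
\[
\frac1{2(1+\sqrt v)}\ge\frac1{2+r/5}>p ,
\]
inequality \eqref{eq:nash} for the task of weight $v$ gives
\[
L_\ell+d_\ell\ge h(v)-(v-1)d_\ell=1+(v-1)\Bigl(\frac1{2(1+\sqrt v)}-d_\ell\Bigr)\ge1 .
\]
Thus the speed of $\ell$ is at most $W_\ell+1$. In particular, $\ell$ is not empty, because its speed exceeds $1/p>1$. Lemma~\ref{lem:resource} now gives $I_\ell\ge V_\ell$.
\end{proof}

\noindent{\bf Remark:\quad}
Neither Theorem~\ref{thm:exact} nor the bound $\rho(w)\le K(t)$ extends to all $w$. Suppose that a Nash assignment uses every resource. Then Observations~\ref{obs:pair} and~\ref{obs:window}, with $\tau=t$ and prices $4\beta\sqrt{w_i}/(1+t)$, show that it is within a factor $K(t)$ of optimal, whatever $w$ is. This applies to the instances of Lemma~\ref{lem:family}, so $F_w\le K(t)$. For $w\le6$ we have $K(t)<K(3)=4/3$. However, $\rho(w)\ge4/3$ by an example with identical tasks and an empty resource~\cite[Lemma~4.6]{bggm}.

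\section{Conclusions}

Under the utilitarian social cost, the worst coordination ratio for weights in $[1,w]$ is $\sqrt w/4+1/2+O(1/\sqrt w)$. The first two terms already arise for the best Nash assignment on two identical resources. For large $w$ the exact ratio is approached by instances with two task weights and three resource speeds.

We have not found the exact ratio for $1<w<w_0$. In that range our upper and lower bounds differ by less than $1$, and by less than $1/(4\sqrt w)$ once $w\ge225$. For small $w$ the worst equilibria must leave resources empty, so a different family of instances will be needed. We have also not treated mixed strategies.

\end{document}
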